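\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathcal R}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{Spectral curves and normal forms of Poisson brackets\\ for hydrodynamic chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Jacobi identity for regular $M$-brackets is solved. For $M\le0$ such a
bracket carries an algebraic curve. Apart from finitely many resonant values of
one exponent, which occur only for $M\le-2$, a triangular change of the moments
makes the bracket linear or reduces it to one of four explicit nonlinear forms.
Complete lists are obtained for $M=1,0,-1$. For $M\le -2$ curves of all genera
appear.
\end{abstract}

\tableofcontents

\bigskip
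\textit{keywords}: hydrodynamic chain, Poisson bracket, Novikov algebra,
spectral curve, Dirac reduction.

\section{Introduction}

A Dubrovin--Novikov bracket \cite{DN} with infinitely many components,
\begin{equation}\label{br}
\{u^k(x),u^n(x')\}=[g^{kn}\partial_x+b^{kn}_ju^j_x]\delta(x-x'),\qquad k,n\ge m,
\end{equation}
assigns a hydrodynamic chain to every Hamiltonian density depending on finitely
many $u^k$. The standard examples are due to Kupershmidt and Manin \cite{KM},
Kupershmidt \cite{K} and Dorfman \cite{D}. Flat coordinates of these brackets are
in general not functions of finitely many moments. The natural changes of
variables are the \emph{triangular} ones,
$\tilde u^k=\tilde u^k(u^m,\dots,u^k)$.

Pavlov \cite{P1} introduced the class of $M$-brackets
\begin{equation}\label{liu}
\{A^k,A^n\}=[\W^{kn}\partial_x+\partial_x\W^{nk}]\delta(x-x'),\qquad
\W^{kn}=\W^{kn}(A^0,\dots,A^{k+n-M}),
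\end{equation}
and claimed that it admits a complete classification. For $M=0,1$ he reduced the
first few Jacobi equations to a Monge--Amp\`ere equation containing an unknown
function. The compatibility of the whole infinite system and the list of its
solutions were left open. Later work classified integrable Hamiltonians for a
fixed bracket \cite{FKMP,P2,P3}, integrable chains \cite{FM,OS}, and finite
closures of the Vlasov bracket \cite{PCMT,B,OC}. The classification of the
brackets is stated as a problem in \cite{FKMP,P2}, and we know of no solution,
even for $M=0$. It is the subject of this paper.

Put $m=-M$, $u^k=A^{k+M}$ and $\omega^{kn}=b^{kn}_jdu^j$. All coefficients are
holomorphic on a product of discs. Two brackets are \emph{equivalent} if an
invertible triangular change relates them near some point.

\medskip
\textbf{Definition}: Let $M\le0$. A Poisson bracket (\ref{br}) is an
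\emph{$M$-bracket} if $g^{kn}$ and $\omega^{kn}$ involve only the $u^j$ with
$j\le k+n$. Let $c^{kn}$ be the coefficient of $du^{k+n}$ in $\omega^{kn}$. The
bracket is \emph{regular} if $c^{kn}\not\equiv0$ for all $k\ge1$ and all $n$, and,
when $M=0$, $g^{00}\not\equiv0$. It is \emph{linear} if all $b^{kn}_j$ are
constant.
\medskip

The Liouville form (\ref{liu}) is the special case $\omega^{kn}=d\W^{n+M,k+M}$,
and it is not assumed. In that form regularity asks that the coefficients really
depend on their last argument. We shall see that a regular bracket has a constant
\emph{exponent} $\nu\in\C\cup\{\infty\}$, defined by
\begin{equation}\label{nu}
c^{kn}/c^{nk}=(n-\nu)/(k-\nu)\qquad\text{for all large }k,n.
\end{equation}
The bracket is \emph{resonant} if $m\ge2$ and $\nu\in\{1,\dots,m-1,\infty\}$.
A regular bracket is determined by its metric $g$.

\begin{theorem}\label{main}
A regular non-resonant $M$-bracket with $M\le0$ is equivalent to a linear bracket
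or to a bracket with the metric $g(d\mu_i,d\mu_j)=ij\,G_{ij}$ from this list:
\begin{enumerate}
\item[(a)] $M=0$, coordinates $\mu_2,\mu_3,\dots$, with $\mu_1=0$:
\[G_{ij}=\mu_{i+j-2}-\mu_{i-1}\mu_{j-1};\]
\item[(b)] $M=-1$, coordinates $\mu_3,\mu_4,\dots$, with $\mu_2=0$:
\[G_{ij}=\mu_{i+j-2}-\mu_{i-1}\mu_j-\mu_i\mu_{j-1};\]
\item[(c)] $M\le-1$, coordinates $\mu_m,\mu_{m+1},\dots$, with a constant $c\ne0$:
\[G_{ij}=\mu_{i+j}-\mu_i\mu_j/c;\]
\item[(d)] $M\le-2$, coordinates $\mu_m,\mu_{m+1},\dots$, with an integer $r$,
$m/2\le r<m$:
\[G_{ij}=\mu_{i+j}-\mu_i\mu_{j+r}-\mu_{i+r}\mu_j+\mu_{2r}\mu_i\mu_j.\]
\end{enumerate}
All of these are regular Poisson brackets, and none is equivalent to a linear one.
\end{theorem}

The linear brackets are described in Sections 3 and 4. The case $M\ge1$ is
treated in Section 5. In particular, both cases studied in \cite{P1}, $M=0$ and
$M=1$, are settled for all regular brackets.

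Several of the models are known, and what is new is that there are no others.
Linear brackets correspond to Novikov algebras \cite{GD,BN}. Bracket (a) is the
second Hamiltonian structure of the Benney chain \cite{K}, a classical
$W$-algebra \cite{FR}, written in the coefficients of the logarithm of the Lax
function. Bracket (b) is the bracket of reduced Vlasov moments \cite{PCMT}.
Bracket (c) is a Dirac reduction of a Dorfman bracket. We have not met (d) in
the literature.

The proof rests on one observation. In a basis orthogonal for $g$, the Hessians
of the moments are band matrices which commute up to finite matrices. They
therefore define a spectral curve, as commuting difference operators do
\cite{KN2}. Christoffel--Darboux type identities on this curve then replace the
infinite system of nonlinear PDE's.

\section{The general case}

In Sections 2--4 the bracket is regular and $m\ge0$. Let $F$ be the field of
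meromorphic functions of finitely many $u^k$. A finite number of times we solve a
Pfaffian system or choose a branch of an algebraic function. Each time, finitely
many discs are shrunk without further mention.

\subsection{The Jacobi identity}

Let $\Omega$ be the $F$-span of the $du^k$, and $\Omega_l$ the span of those with
$k\le l$. The degree of $\alpha$ is the least $l$ with $\alpha\in\Omega_l$. Let
$\alpha^\sharp$ be the vector field $f\mapsto g(\alpha,df)$, and put
\[
\nabla_\alpha\beta=\alpha^\sharp(\beta_n)du^n+\alpha_k\beta_n\omega^{kn},\qquad
L_\beta\alpha=\nabla_\alpha\beta,\qquad L_n=L_{du^n},\qquad
[\alpha,\beta]=\nabla_\alpha\beta-\nabla_\beta\alpha .
\]
By \cite[Theorem 5.14]{D}, reproduced in \cite{P1}, (\ref{br}) is a Poisson
bracket if and only if $g$ is symmetric,
\begin{equation}\label{J}
dg^{kn}=\omega^{kn}+\omega^{nk},\qquad L_n^*=L_n,\qquad
[L_n,L_k]\alpha=\iota_{\alpha^\sharp}d\omega^{kn},
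\end{equation}
and the sum of $d\omega^{ij}(b^{nk}_sX^s\partial_n,X)$ over cyclic permutations of
$i,j,k$ vanishes for every vector $X$. Here $*$ is the adjoint for $g$.

The first two equations in (\ref{J}) imply that $\nabla$ preserves $g$, that
$[\alpha^\sharp,\beta^\sharp]=[\alpha,\beta]^\sharp$, and that
\[
d\theta(\alpha^\sharp,\beta^\sharp)=g(L_\theta\alpha,\beta)-g(L_\theta\beta,\alpha).
\]
With $\theta=L_ndu^k$, this turns the third equation into
$g(du^k,[\nabla_\alpha,L_n]\beta-[\nabla_\beta,L_n]\alpha)=0$. So for
nondegenerate $g$ the third equation is flatness,
$[\nabla_\alpha,\nabla_\beta]=\nabla_{[\alpha,\beta]}$. The cyclic condition then
follows from (\ref{J}): it suffices to test it on $X=\alpha^\sharp$, where it is
the Jacobi identity for the commutators of $L_i,L_j,L_k$.

Let $\Delta_n=\det(g^{ij})_{i,j\le n}$. For $n\ge1$ we have
$\partial\Delta_n/\partial u^{2n}=2c^{nn}\Delta_{n-1}$, so all $\Delta_n\ne0$.
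Thus $g$ is nondegenerate, it determines $\nabla$ by the Koszul formula, and
$\Omega$ has an orthogonal basis $e_n$ with $\deg e_n=n$. The fields
$\alpha^\sharp$ take arbitrary values on any finite set of coordinates.

\subsection{The spectral curve}

Let $\mathcal B$ be the algebra of operators on $\Omega$ whose matrix in the basis
$e_n$ has finite rows and columns. Let $\mathcal I$ be the ideal of
\emph{finite} matrices, those with finitely many nonzero entries. The operator
$L_n$ is self-adjoint and raises degrees by at most $n$, so it is a band matrix.
Since $L_{h\beta}=hL_\beta+\beta\,g(dh,\cdot)$, the class
$\sigma_\beta=\sigma(\beta)$ of $L_\beta$ in $\mathcal B/\mathcal I$ is $F$-linear
in $\beta$. By (\ref{J}) these classes commute. Let $\R$ be the unital $F$-algebra
they generate.

The commutator with $\nabla_\alpha$ induces a derivation $\delta_\alpha$ of
$\mathcal B/\mathcal I$, equal to $\alpha^\sharp$ on $F$. Flatness gives
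$[\delta_\alpha,\delta_\beta]=\delta_{[\alpha,\beta]}$ and
$[\nabla_\alpha,L_\beta]=L_{\nabla_\alpha\beta}-L_\beta L_\alpha$. Hence
$\delta_\alpha$ preserves $\R$, and
\begin{equation}\label{star}
\sigma(\nabla_\alpha\beta)=\sigma_\alpha\sigma_\beta+\delta_\alpha\sigma_\beta .
\end{equation}

\begin{lemma}\label{curve}
The algebra $\R$ is a domain with an additive degree function having values in
$\mathbb Z_{\ge0}$. Two elements of equal degree are proportional up to lower
terms, and $\deg\sigma_\beta=\deg\beta$.
\end{lemma}

\begin{proof}
For $x\ne0$ let $j=\deg x$ be the largest integer such that the coefficient $x_k$
of $e_{k+j}$ in $xe_k$ is nonzero for infinitely many $k$. As $x$ is self-adjoint
modulo $\mathcal I$, $j\ge0$. The top diagonal $\ell^n_k$ of $L_n$ is nonzero for
$k\ge1$. Commutativity gives $x_{k+n}\ell^n_k=x_k\ell^n_{k+j}$ for large $k$.
Taking $n=m$ and $n=m+1$, we find that for large $k$ the entry $x_{k+1}$ is $x_k$
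times a nonzero factor depending only on $k$ and $j$. All the assertions follow.
\end{proof}

So $\sigma$ is injective and $\sigma(\Omega)$ has finite codimension in $\R$. Put
$m_*=\max(m,1)$ and $B=L_{m_*}$, and let $z$ be the class of $B$. Then $\R$ is a
free $F[z]$-module of rank $m_*$, and its fraction field $K$ has degree $m_*$ over
$F(z)$. This is the function field of the \emph{spectral curve}. We realize $K$ by
meromorphic functions of $(u,z)$. Then
\[
\delta_\alpha=\alpha^\sharp+V(\alpha)\partial_z,\qquad V(\alpha)=\delta_\alpha z .
\]

\subsection{The affine coordinate}

An $F$-linear map $X$ from $\Omega$ to functions is \emph{finite} if $X(e_n)=0$
for large $n$. Equivalently, $X=g(\cdot,\lambda)$ for a $1$-form $\lambda$ with
such functions as coefficients. Write $X\equiv Y$ if $X-Y$ is finite. Call $X$ an
\emph{eigenvector} if $XA\equiv xX$ whenever $A$ represents $x\in\R$. Put
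$\nabla_\beta X=\delta_\beta\circ X-X\circ\nabla_\beta$.

Let $P_l$ be the orthogonal projector onto $\Omega_l$. For $T\in\mathcal I$ and
$A\in\mathcal B$ put
\[
(X|T|Y)=\sum_n\frac{X(Te_n)Y(e_n)}{g(e_n,e_n)},\qquad
w_l(A;X,Y)=(X|[A,P_l]|Y).
\]
The pairing obeys the Leibniz rule for $\delta_\beta$, and
$(X|[A,T]|Y)=(XA|T|Y)-(X|T|YA^*)$.

A family $T_l\in\mathcal I$ is \emph{remote} if each fixed row and column of $T_l$
vanishes for large $l$. The families $P_{l+1}-P_l$, $[A,P_l]$ and
$[\nabla_\beta,P_l]$ are remote. Finite maps do not contribute to $(X|T_l|Y)$ when
$l$ is large. Hence, if $XA\equiv aX$ and $YA^*\equiv\bar aY$, then
\begin{equation}\label{rem}
(X|[A,T_l]|Y)=(a-\bar a)(X|T_l|Y)\qquad\text{for large }l.
\end{equation}
Also,
\begin{equation}\label{swap}
[A,[B,P_l]]=[B,[A,P_l]]\qquad\text{for large $l$, if }[A,B]\in\mathcal I .
\end{equation}

\begin{lemma}\label{wr}
The maps $V$ and $U=\sigma-V_z$ are eigenvectors. They are linearly dependent over
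$K$ modulo finite maps.
\end{lemma}

\begin{proof}
\emph{Step 1.} On maps modulo finite ones put $D_xX=XA-xX$, where $A$ represents
$x$. By (\ref{star}), $D_x\sigma\equiv x_zV$ for $x\in\sigma(\Omega)$. Given such
an $x$, finite codimension provides $y\in\sigma(\Omega)\setminus F$ with
$xy\in\sigma(\Omega)$. Applying $D_{xy}=D_xD_y+xD_y+yD_x$ to $\sigma$ gives
$y_zD_xV\equiv0$. So $V$ is an eigenvector. Differentiation in $z$ gives
$D_xV_z\equiv x_zV$, so $U$ is an eigenvector too.

\emph{Step 2.} By (\ref{rem}), $w(X,Y)=w_l(B;X,Y)$ is independent of large $l$ on
solutions of $XB\equiv zX$. We claim that the $K$-valued eigenvectors form a plane
on which the skew form $w$ is nondegenerate.

The equation $XB\equiv zX$ is a recurrence of order $2m_*$ with nonzero extreme
coefficients. So its $F(z)$-valued solutions, modulo finite maps, form a space
$\mathcal E$ of dimension $2m_*$. In terms of the values $X(e_n)$ with
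$l-m_*<n\le l+m_*$, the matrix of $w$ consists of two invertible triangular
off-diagonal blocks. Thus $w$ is nondegenerate. The action of $\R$ makes
$\mathcal E$ a two-dimensional space over $K$, and this action is self-adjoint for
$w$ by (\ref{swap}) and (\ref{rem}). Therefore $K\otimes_{F(z)}\mathcal E$ is free
of rank two over $K\otimes_{F(z)}K$, which is a product of fields. The
eigenvectors form the summand belonging to the diagonal factor $K$. This summand
is $w$-orthogonal to the others, which proves the claim.

\emph{Step 3.} Each of $X=V,\sigma,V_z,U$ satisfies
\begin{equation}\label{closed}
X([\alpha,\beta])=\delta_\alpha X(\beta)-\delta_\beta X(\alpha).
\end{equation}
For $V$ this is flatness, for $\sigma$ it follows from (\ref{star}), and for $V_z$
by differentiation. For an eigenvector, (\ref{closed}) gives
$\nabla_\beta X\equiv X(\beta)_zV-\sigma_\beta X$. Thus
\[
\nabla_\beta V\equiv-U(\beta)V,\qquad
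\nabla_\beta U\equiv U(\beta)_zV-\sigma_\beta U .
\]
Let $w=w(V,U)$. For large $l$, the map $A\mapsto w_l(A;V,U)$ defines an $F$-linear
derivation $\R\to K$, so it equals $x\mapsto x_zw$. Now differentiate
$w=(V|[B,P_l]|U)$. The term with $[\nabla_\beta,P_l]$ vanishes by (\ref{rem}), and
$[\nabla_\beta,B]$ represents $V(\beta)$. Hence
\[
\delta_\beta w=\bigl(V(\beta)_z-U(\beta)-\sigma_\beta\bigr)w=-2U(\beta)w ,
\]
which gives $w_zV\equiv-2wU$. If $w\ne0$, then $U$ is proportional to $V$, and
$w=0$ by skew-symmetry. So $w=0$, and Step 2 finishes the proof.
\end{proof}

We call the case $V\equiv0$ \emph{associative}.

\begin{lemma}\label{aff}
There are coordinates $(u,p)$, or $(u,\zeta,p)$ in the associative case, an
injective eigenvector $\alpha\mapsto\phi_\alpha$ and a self-adjoint
$H\in\mathcal B$ such that, with $'=\partial_p$,
\begin{equation}\label{phi}
\delta_\alpha=\alpha^\sharp+\phi_\alpha\partial_p,\qquad
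\sigma_\alpha=\phi_\alpha',\qquad
\delta_\alpha\phi_\beta=\phi(\nabla_\alpha\beta)+g(H\alpha,\beta).
\end{equation}
In the associative case $H=0$.
\end{lemma}

\begin{proof}
Let $V\not\equiv0$. Then the fields $\delta_\alpha$ span the tangent space to any
finite set of the variables $u^k,z$. By Lemma \ref{wr},
$U(\alpha)=\tau(\delta_\alpha)$ for a $1$-form $\tau$ in finitely many of these
variables, and (\ref{closed}) says that $d\tau=0$. Write $\tau=d\log\rho$, and put
$p=\int\rho\,dz$ and $\phi_\alpha=\delta_\alpha p$. Then $\phi\equiv\rho V$ and
$\partial_z\phi_\alpha=\delta_\alpha\rho+\rho V_z(\alpha)=\rho\sigma_\alpha$.

The expression $\delta_\alpha\phi_\beta-\phi(\nabla_\alpha\beta)$ is bilinear and
symmetric, and it is independent of $p$ by (\ref{star}). It is finite in $\alpha$
because $\phi L_\beta\equiv\sigma_\beta\phi$. This defines $H$.

Let $V=g(\cdot,\chi)$. The $\delta_\alpha$ span the kernel of $dz-\chi$ and are in
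involution, so they have a first integral $\zeta$. Use $(u,\zeta)$ as coordinates.
Add a new variable $p$, put $\phi_\alpha=p\sigma_\alpha$, and extend
$\delta_\alpha$ by $\delta_\alpha p=\phi_\alpha$. Then (\ref{phi}) with $H=0$
follows from (\ref{star}), and $\phi=pU$ modulo finite maps.
\end{proof}

From now on $\partial_j$ is the derivative in $u^j$ at fixed $p$ and $\zeta$. In
the non-associative case $p$ is unique up to $p\mapsto\kappa p+f(u)$ with constant
$\kappa$. Indeed, the $p$-derivative of another such coordinate is killed by all
$\delta_\alpha$. A shift by $f(u)$ adds $g(\cdot,df)$ to $\phi$ and $L_{df}$ to $H$.

\subsection{The structure theorem}

The next theorem also holds for resonant brackets. We identify $g$ with a form on
$\phi(\Omega)$.

\begin{theorem}\label{str}
For a suitable $p$ there is an $F$-space of functions $\N=\phi(\Omega)\oplus Z$,
with a symmetric form $\langle\,,\rangle$ extending $g$ and with
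$Z\perp\phi(\Omega)$, of one of three types:
\begin{enumerate}
\item[I.] $Z=0$;
\item[II.] $Z=F$, where $\langle1,1\rangle=c$ is a nonzero constant;
\item[III.] $Z=F\oplus Fs$, where $s'\notin\sigma(\Omega)$,
$\langle1,1\rangle=\langle s,s\rangle=0$ and $\langle1,s\rangle=-1$.
\end{enumerate}
The space $\N$ is closed under the product $fh'$, and multiplication by $h'$ is
self-adjoint. It is closed under all $\delta_\alpha$ and $\partial_j$, and the form
is $\delta_\alpha$-invariant. The function $\phi(\nabla_\alpha\beta)$ is the
orthogonal projection of $\delta_\alpha\phi_\beta$ to $\phi(\Omega)$.
\end{theorem}

\begin{proof}
\emph{Step 1.} Take a second copy $\bar p,\bar\zeta$ of the spectral variables,
and let $\delta_\alpha$ act on both copies. Put
\[
S=(\phi|P_l|\bar\phi)-\frac{w_l(B;\phi,\bar\phi)}{z-\bar z}.
\]
By (\ref{rem}) this is independent of large $l$. It is symmetric in the two copies.

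Suppose that $A\in\mathcal B$, $A^*-A\in\mathcal I$ and $\phi A\equiv a\phi$. Then
$[A,B]\in\mathcal I$, because $\phi$ is injective. So (\ref{swap}) and (\ref{rem})
give
\begin{equation}\label{CD}
w_l(A;\phi,\bar\phi)=(a-\bar a)\bigl[(\phi|P_l|\bar\phi)-S\bigr]
\qquad\text{for large }l .
\end{equation}
Now differentiate $w_l(B;\phi,\bar\phi)$. The map
$\nabla_\beta\phi=g(H\beta,\cdot)$ is finite and does not contribute. Use
(\ref{CD}) for $A=[\nabla_\beta,B]$ and (\ref{rem}) for
$T_l=[\nabla_\beta,P_l]$. This gives
\[
\delta_\beta\frac{w_l(B;\phi,\bar\phi)}{z-\bar z}=(\phi|[\nabla_\beta,P_l]|\bar\phi),
\]
and therefore
\begin{equation}\label{dS}
\delta_\beta S=\phi(H\beta)+\bar\phi(H\beta).
\end{equation}

\emph{Step 2.} In the associative case $S$ is proportional to $p\bar p$, and
(\ref{dS}) gives $S(\sigma+\bar\sigma)\equiv0$. Composing with $B-\bar z$ gives
$S=0$. This is type I.

In the other case put $Y=S_{p\bar p}$. Differentiating (\ref{dS}), we get
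\[
Y(\sigma+\bar\sigma)+Y_p\phi+Y_{\bar p}\bar\phi\equiv0 .
\]
Compose this with $(B-z)(B-\bar z)^2$. Since $\sigma(B-z)\equiv z'\phi$, only the
term $Yz'(z-\bar z)^2\phi$ survives, so $Y=0$. Hence $S=s+\bar s$ for a function
$s(u,p)$, and (\ref{dS}) becomes
\begin{equation}\label{ds}
\delta_\beta s=\phi(H\beta).
\end{equation}
In particular $\phi H\equiv s'\phi$.

If $s'\notin\sigma(\Omega)$ we have type III. Otherwise $s'=\sigma_\gamma$.
Comparing the $p$-derivative of (\ref{ds}) with (\ref{star}) gives $H=L_\gamma$.
As $H$ is self-adjoint, $\gamma$ is closed, and a shift of $p$ makes $H=0$. For
the new $p$, (\ref{ds}) shows that $S$ is constant. We have type I if $S=0$, and
type II with $c=-1/S$ otherwise.

In all types the sum $\phi(\Omega)\oplus Z$ is direct, since $\sigma$ is
injective. By (\ref{phi}) and (\ref{ds}), $\delta_\alpha$ preserves $\N$ and its
form, and the projection formula holds.

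\emph{Step 3.} Identify $\Omega$ with $\phi(\Omega)$, and extend $\phi$ to the
identity map of $\N$. Let $\tilde P_l$ be the projector onto $\Omega_l\oplus Z$.
The form on $Z$ was chosen so that
$(\phi|\tilde P_l|\bar\phi)=(\phi|P_l|\bar\phi)-S$.

Let $A$ be one of the $L_n$ or $H$, extended by zero on $Z$. Write
$\phi A-a\phi=\sum_i\lambda_i\langle f_i,\cdot\rangle$, where the $f_i$ form a
basis of $\N$ and finitely many functions $\lambda_i$ are nonzero. Then
(\ref{CD}) reads
\[
\sum_i\lambda_i\bar f_i=\sum_i\bar\lambda_if_i .
\]
The $\bar f_i$ remain independent over functions of $(u,\zeta,p)$. Hence
$\lambda_i=\sum_jT_{ij}f_j$ with a finite symmetric matrix $T$ over $F$. So
multiplication by $a$ is a self-adjoint operator on $\N$. These functions $a$ span
$\N'=\{h':h\in\N\}$.

Finally, $\alpha^\sharp=\delta_\alpha-\phi_\alpha\partial_p$ preserves $\N$, and
therefore so does every $\partial_j$.
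\end{proof}

\subsection{The exponent and a constant basis}

The degree extends to $K$. Choose $t\in K$ of degree one. By Lemma \ref{curve},
$K$ embeds in $F((t^{-1}))$, and $\deg$ is the degree in $t$. Let $\partial_j^0$ be
the derivative at fixed $t$. It acts on the coefficients of these series.

\begin{lemma}\label{const}
The exponent (\ref{nu}) exists, is constant, and is not an integer $\ge m$. If the
bracket is non-resonant, the $\partial_j$ do not raise degrees in $K$, and
$\N=F\otimes N$, where $N$ consists of the elements of $\N$ independent of $u$.
\end{lemma}

\begin{proof}
\emph{The non-associative case.} For $f\in\N$ put $v_f=ft'$. If $l$ is large and
$\alpha\perp\Omega_l$, then $v_{\phi_\alpha}=\delta_\alpha t\in K$. Such
$\phi_\alpha$ have finite codimension in the $\R$-module $\N$, so $v_f\in K$ for
all $f$. Further,
\begin{equation}\label{div}
f'=\partial_tv_f+qv_f,\qquad q=p_{tt}/p_t .
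\end{equation}
Taking $f=\phi_\alpha$ shows that $q\in K$, so $\N'\subset K$. The $\partial_j$
preserve $\N'$, hence $K$. Write $\partial_j=\partial^0_j+\chi_j\partial_t$.
Differentiating $\partial_jp=0$ twice in $t$ gives
\begin{equation}\label{comp}
\partial_j^0q+\partial_t(\partial_t\chi_j+q\chi_j)=0 .
\end{equation}

Suppose $\deg q\le-1$, and write $q=-(\nu+1)t^{-1}+\cdots$. The coefficient of
$t^{-1}$ in (\ref{comp}) shows that $\nu$ is constant. If $v_f=t^{k+1}+\cdots$, then
$f'=(k-\nu)t^k+\cdots$. So $f'$ never has degree $\nu$, and $\nu$ is not an integer
$\ge m$. The difference $\delta_\alpha t-v_{\phi_\alpha}$ has bounded degree. For
large $k=\deg\alpha$ and $n=\deg\beta$, (\ref{star}) therefore gives
\begin{equation}\label{lead}
\sigma(\nabla_\alpha\beta)=\Bigl(1+\frac n{k-\nu}\Bigr)\sigma_\alpha\sigma_\beta
+\text{lower terms},
\end{equation}
and (\ref{nu}) follows. If $\chi_j=t^{i+1}+\cdots$ up to a factor, with $i\ge1$, the
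top term of (\ref{comp}) gives $i(i-\nu)=0$. This is resonance.

Suppose $\deg q\ge0$. Then $\deg v_f\le\deg f'$, so (\ref{lead}) holds with
$\nu=\infty$. If $\deg\chi_j\ge2$, the term $\partial_t(q\chi_j)$ cannot cancel in
(\ref{comp}). So in both situations non-resonance gives $\deg\chi_j\le1$, as
required.

\emph{The associative case.} Here $V$ has bounded degree, so (\ref{lead}) holds
with $\nu=\infty$. Non-resonance means $m\le1$, so $\R=F[z]$. We have
$V=g(\cdot,\chi)$ with
\[
\chi=\sum_j\partial_jz\,du^j=\sum_{i\le r}y_iz^i,\qquad y_i\in\Omega .
\]
Suppose that $r\ge2$ and $y_r\ne0$.

By (\ref{star}), $V(\alpha)=\kappa z\sigma_\alpha+$ lower terms, with
$\kappa\in F$. Let $\deg\alpha\ge1$. For large $j\ne n$, (\ref{star}) gives
\[
\sigma([L_j,L_n]\alpha)=(n-j)\kappa\,\sigma_\alpha\sigma(du^j)\sigma(du^n)
+\text{lower terms}.
\]
But $[L_j,L_n]\alpha\in\Omega_{j+n}$ by (\ref{J}), so $\kappa=0$. Thus
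$\deg V(\alpha)\le\max(\deg\alpha,1)$ for all $\alpha$. It follows that
$y_r\perp\Omega_1$, and so $\deg y_r\ge2$.

The next step is the usual argument for finite Godbillon--Vey sequences
\cite{CLLPT}. Integrability of $dz=\chi$ means
\[
dy_n+\sum_{i<j,\ i+j=n+1}(j-i)\,y_i\wedge y_j=0 .
\]
The equations with $n>r$, taken in decreasing order, give $y_i\wedge y_r=0$ for
$i\ge2$. The equation with $n=r$ then gives $y_r\wedge dy_r=0$. So $y_r$ is
proportional to some $df$, and $g(du^1,df)=0$. However, by (\ref{J}) and
(\ref{star}), $\sigma(d\,g(du^1,df))$ has the nonzero leading term
$2z\sigma(df)$. This contradiction shows that $\deg\chi\le1$.

\emph{The constant basis.} The spaces $\N_n=\{f:\deg f'\le n\}$ are
finite-dimensional and invariant under the commuting $\partial_j$. By the
Frobenius theorem, a given $\N_n$ has a basis independent of $u$. For large $n$ the
space $\N_n$ generates $\N$ under $fh'$, because $(fh')'$ has the same leading
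factor as in (\ref{lead}). Hence $\N=F\otimes N$.
\end{proof}

Every $\partial_j$-invariant subspace of $F\otimes N$ is spanned by elements of
$N$. This applies to all the degree filtrations used below.

\subsection{Proof of Theorem \ref{main}}

\textbf{Type I.} For $f\in N$ put $\theta_f=\phi^{-1}(f)$. By Theorem \ref{str},
$\phi(\nabla_\alpha\theta_f)=\phi_\alpha f'$. So $L_{\theta_f}$ is self-adjoint,
and $\theta_f$ is closed. Moreover,
\begin{equation}\label{nov}
\nabla_{\theta_f}\theta_h=\theta_{fh'} .
\end{equation}
Since $N$ is finitely generated, (\ref{nov}) shows that all $\theta_f$ are
holomorphic on one product of discs. Write $\theta_f=du_f$. We have
$\deg\theta_f=\deg f'$, so a basis of $N$ adapted to the degree gives triangular
coordinates near a generic point. By (\ref{nov}) the bracket is linear in these
coordinates.

\medskip
\textbf{Types II and III.} Now $1\in N$. So $t'=v_1\in K$, and $\N\subset K$. By
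(\ref{div}), $q=-\partial_tv_1/v_1$. Hence $\nu$ is the integer $\deg v_1-1$, and
$\nu\le0$ by Lemma \ref{const} and non-resonance. The operator
$\partial_p=v_1\partial_t$ preserves $N$. The elements of $N$ of degree at most $n$
lie in $\N_n$, so they form a finite-dimensional space.

If $\nu<0$, then $\partial_p$ lowers degrees and is locally nilpotent on $N$. Hence
$N=\C[p]$, $\deg p=1$ and $\nu=-1$. The space $\sigma(\Omega)$ has codimension $m$ in
$\N'=F[p]$. Therefore $m=0$ in type II and $m=1$ in type III. Put $b=p$ and
$f_j=p^j$.

If $\nu=0$, rescale $p$ so that $\partial_p$ acts as $k$ on leading terms of degree
$k$. Then $N$ is spanned by functions $f_k=e^{kp}$ of degree $k$. The set of these
$k$ is additively closed and bounded below, so it is non-negative. Its nonzero
elements are the degrees occurring in $\N'$. In type II they are $m,m+1,\dots$. In
type III there is one more degree $r$, with $0<r<m$, and closure forces $2r\ge m$.
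In that case put $b=e^{rp}$.

In both situations $\N=\N'+F$ is an algebra. Put $\mu(f)=\langle f,1\rangle$ and
$\mu_j=\mu(f_j)$. Theorem \ref{str} gives $\langle f,h\rangle=\mu(fh)$ and
\begin{equation}\label{mu}
g(\alpha,\beta)=\mu(\phi_\alpha\phi_\beta),\qquad \mu(\phi_\alpha)=0,\qquad
\alpha^\sharp\mu(f)=\mu(\delta_\alpha f).
\end{equation}
In particular, $\mu(p)$ is constant when $\nu=-1$.

In type II, $\phi(\Omega)=1^\perp$ and $\mu(1)=c$. When $\nu=-1$, a constant affine
change of $p$ gives $c=1$ and $\mu_1=0$.

In type III, $\mu(1)=0$ and $\ker\mu=\phi(\Omega)\oplus F$. Since
$b'\notin\sigma(\Omega)$, we have $\mu(b)\ne0$. A shift of $p$ by a function of $u$
changes $\phi_\alpha$ by an element of $F$, so it preserves (\ref{mu}). Use such a
shift, and a rescaling when $\nu=-1$, to arrange
\begin{equation}\label{gauge}
\mu_1=1,\quad\mu_2=0\quad(\nu=-1),\qquad\qquad \mu_r=1\quad(\nu=0).
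\end{equation}
Differentiating (\ref{gauge}) gives $\mu(b\phi_\alpha)=0$. Thus
$\phi(\Omega)=\{1,b\}^\perp$.

Let $\Pi$ be the orthogonal projector onto $\phi(\Omega)$. By (\ref{mu}),
$\phi(d\mu_j)=\Pi f_j'$. Comparing degrees shows that the $\mu_j$ listed in
Theorem \ref{main} are triangular coordinates. The metric is
$\mu(\Pi f_i'\cdot\Pi f_j')$. In type II it equals
\[
\mu(f_i'f_j')-\mu(f_i')\mu(f_j')/c,
\]
and in type III it equals
\[
\mu(f_i'f_j')-\mu(f_i')\mu(bf_j')-\mu(bf_i')\mu(f_j')+\mu(b^2)\mu(f_i')\mu(f_j').
\]
These are (a), (c) and (b), (d), respectively.

\medskip
\textbf{The models are Poisson brackets.} We use moment decompositions as in
\cite{P2}. On $\C^n$ with the metric $\sum\epsilon_idp_i^2$ put
$\mu(f)=\sum\epsilon_if(p_i)$, where $\sum\epsilon_i$ is the prescribed value of
$\mu(1)$. Restrict to the hyperplane $\mu(p)=\mathrm{const}$, with the constant
fixed above when $\nu=-1$.

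For (a) and (c) this hyperplane is nondegenerate. For (b) and (d) its metric has
the kernel $(1,\dots,1)$, and (\ref{gauge}) defines a section transversal to the
kernel. In all cases we get a flat manifold. On it the gradient of $\mu_j$ is
$\Pi f_j'$, and
\[
\phi(\nabla_{d\mu_i}d\mu_j)=\Pi\bigl(\Pi f_i'\cdot(\Pi f_j')'\bigr).
\]
This expresses $\nabla_{d\mu_i}d\mu_j$ polynomially in the $\mu_k$ and $d\mu_k$,
independently of $n$. The top term comes from $f_i'f_j''$, which gives the
$M$-condition and regularity. For large $n$ any prescribed finite set of the
coordinates $\mu_k$ is functionally independent. So (\ref{J}) holds identically.

\medskip
\textbf{The models are not linearizable.} First, a regular linear bracket has type
I. Its operators $L_n$ are constant and commute exactly. They generate a
$\C$-algebra $R$.

This algebra embeds in $\R$. Indeed, let $0\ne T\in R\cap\mathcal I$. Take
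constant forms $\beta\ne0$ in the image of $T$ and $\alpha$ of large degree in its
kernel. Then $g(\alpha,\beta)=0$, so $L_\beta\alpha=-L_\alpha\beta$. The right side
lies in the finite-dimensional image of $T$, while the left side has large degree,
a contradiction.

Leading coefficients in $R$ are constant, so $R$ consists of algebraic functions
of $z$ alone. Step 1 of Lemma \ref{wr} now holds over $\C$ with equalities in place
of congruences. A finite map with $XB=zX$ is zero. So in the non-associative case
$U=qV$ exactly, with $q=q(z)$. We may take $p=p(z)$, and then $\phi B=z\phi$.
Hence $S=0$, which is type I.

In a model we have $\phi L_\beta\equiv\phi_\beta'\phi$ and (\ref{phi}), so its $p$ is
an affine coordinate in the sense of Lemma \ref{aff}. Suppose that some shift of
$p$ gave type I. The new $\phi(\Omega)$ would be an $\R$-submodule of
$F\otimes N$. It would not contain $1$, and it would contain the old
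$\phi(\Omega_l^\perp)$ for large $l$. Its orthogonal complement for $\mu(fh)$ would
then be a nonzero finite-dimensional $\R$-submodule of the domain $F\otimes N$.
This is impossible, and Theorem \ref{main} is proved. \qed

\section{$M\le-2$}

Let $\Gamma$ be a compact Riemann surface with a point $\infty$ and a local
parameter $t^{-1}$ there. Let $D$ be a meromorphic connection on its tangent
bundle with
\[
D_{\partial_t}\partial_t=\bigl(-(\nu+1)t^{-1}+O(t^{-2})\bigr)\partial_t,\qquad
\nu\notin\{1,2,\dots\}.
\]
Let $N$ be a space of meromorphic vector fields which is closed under $D_fh$ and
has a basis $f_k=(t^{k+1}+\cdots)\partial_t$, $k\ge m$. Such spaces are Lie
algebras of Krichever--Novikov type \cite{KN1}. Let $\eta$ be a symmetric form on
$N$ with $\eta(D_fk,h)=\eta(f,D_hk)$ for all $f,h,k\in N$; for instance, $\eta=0$.
For coordinates $u_f$ depending linearly on $f\in N$ put
\begin{equation}\label{KN}
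\{u_f,u_h\}=[u_{D_hf}\partial_x+\partial_xu_{D_fh}+\eta(f,h)\partial_x]\delta(x-x').
\end{equation}

\begin{theorem}\label{kn}
Let $M\le-2$. Up to equivalence, the regular non-resonant $M$-brackets are exactly
(\ref{KN}), (c) and (d). The curve $\Gamma$ is an invariant of (\ref{KN}).
\end{theorem}

\begin{proof}
In type I let $R$ be the $\C$-algebra generated by $N'$. Then $\R=F\otimes R$, and
$R$ is the ring of an affine curve. Let $\Gamma$ be its smooth compact model, with
$\infty$ given by the degree. Choose $t$ in the fraction field of $R$.

The fields $f\partial_p=v_f\partial_t$, $f\in N$, preserve $R$, because
$f\partial_p(h')=(fh')'-f'h'$. So they are meromorphic on $\Gamma$. By (\ref{div}),
the connection with flat coordinate $p$ is meromorphic and has the required form
at $\infty$. Also $\deg v_f=\deg f'+1$, since $\nu$ is not a positive integer. Now
(\ref{nov}) and (\ref{J}) give (\ref{KN}).

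Conversely, in a flat coordinate $p$ we have $D_fh=fh'$. So the operators $L_h$ are
multiplications by functions, and $g(du_f,du_h)-\eta(f,h)=u_{(fh)'}$. This gives
(\ref{J}), and $c^{kn}=n-\nu\ne0$. The curve is an invariant because $\R$ is.
\end{proof}

\textbf{Example}: Every curve of genus $\gamma\ge1$ occurs with $M=-4\gamma$. Take
a point $Q\ne\infty$ and a connection whose only poles are simple ones at $\infty$
and $Q$. The residue at $\infty$ can be prescribed arbitrarily. Let $E$ be the sum
of $Q$ and $\gamma$ generic points. Let $N$ consist of the vector fields which are
holomorphic off $\infty$ and vanish on $E$. It is closed under $D$. The bundle
$T\Gamma(-E+(4\gamma-2)\infty)$ is generic of degree $\gamma-1$, so it has no
sections. By the Riemann--Roch theorem, $N$ has a basis $f_k$, $k\ge4\gamma$.

\section{$M=0$ and $M=-1$}

There is no resonance here, and the curve is rational.

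\begin{theorem}\label{list}
Let $m=-M\in\{0,1\}$. Up to equivalence, the regular $M$-brackets are (a) for
$M=0$, (b) and (c) for $M=-1$, and the brackets (\ref{liu}) with
\begin{equation}\label{dorf}
\W^{kn}=A^{k+n+m}+k\sum_{i=0}^{m+1}q_iA^{k+n+i-1}+\eta_{k+n},
\end{equation}
where the $q_i$ and $\eta_j$ are constants and $1+kq_{m+1}\ne0$ for all $k\ge0$.
One can take $\eta_j=0$ unless $2+jq_{m+1}=0$.
\end{theorem}

\begin{proof}
In type I choose $h,f\in N$ such that $z=h'$ has degree one and $f'=z^m$. Then $N'$
generates $\C[z]$. By (\ref{nov}), $fz'=(fh')'-f'z$ is a polynomial
$Q(z)=\sum q_iz^i$ of degree at most $m+1$.

Multiplication by $z$ is $L_{\theta_h}$. By regularity it raises each positive
degree in $\Omega$ by exactly one. If $m=0$, then $\theta_{zf}$ has degree at most
one and is independent of $\theta_f$, so it has degree one. Thus the $z^kf$ form an
adapted basis of $N$, and
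\[
(z^kf)(z^nf)'=z^k(z^{n+m}+nz^{n-1}Q)f .
\]
With $A^k=u_{z^kf}$ this is (\ref{dorf}). The constant term of $g^{kn}$ depends only
on $k+n$ because $L_{\theta_h}$ is self-adjoint.

Conversely, (\ref{dorf}) satisfies (\ref{J}) by the same product formula, and the
inequalities express regularity. For $j=k+n$ the metric coefficient $g^{kn}$
contains $(2+jq_{m+1})A^{j+m}$. So the constants $\eta_j$ are removed one after
another by shifts of the moments, except when this factor vanishes.
\end{proof}

The brackets (\ref{dorf}) are Dorfman's \cite{D,P3}, with a central term. For
$M=0$ an affine change of $z$ gives either $q_0=0$, which is the Kupershmidt
bracket, or $(q_0,q_1)=(1,0)$. Thus the functional freedom in the Monge--Amp\`ere
equation of \cite{P1} does not survive: up to equivalence, only finitely many
constants remain.

\section{$M=1$ and $M\ge2$}

For $M\ge1$ we use the Liouville form with the normalization of \cite{P1}. The
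moments $A^0,\dots,A^{M-1}$ are Casimir densities and $u^0=A^M$ is the momentum
density. In our notation,
\[
L_s=0,\quad g^{0s}=u^s\quad(s<0),\qquad L_0=1,\quad g^{00}=2u^0 .
\]
The matrix $\varepsilon=(g^{ij})_{i,j<0}$ is constant. Call the bracket regular if
$c^{kn}\not\equiv0$ for $k,n\ge1$. Linear changes of the Casimirs are allowed in the
equivalence.

Given a $(-1)$-bracket in $u^1,u^2,\dots$, define its \emph{cone} in the variables
$A^0$, $A^1$ and $A^{n+1}=A^0u^n$, $n\ge1$, as follows:
\[
\{A^1,A^1\}=(A^1\partial_x+\partial_xA^1)\delta(x-x'),
\]
\[
\{A^j,A^1\}=\partial_xA^j\delta(x-x'),\qquad\{A^0,A^j\}=0\qquad(j\ne1).
\]
For $k,n\ge1$, the bracket $\{A^{k+1},A^{n+1}\}$ is the given expression for
$\{u^k,u^n\}$, with $u^j=A^{j+1}/A^0$.

\begin{theorem}\label{pos}
Consider a regular normalized $M$-bracket with $M\ge1$.

If $\operatorname{rank}\varepsilon=M$, it is equivalent to the direct sum of a
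constant bracket and a regular $0$-bracket.

If $\operatorname{rank}\varepsilon=M-1$, it is equivalent to the direct sum of a
constant bracket of rank $M-1$ and the cone over a regular $(-1)$-bracket.

All such sums are Poisson brackets.
\end{theorem}

\begin{proof}
Diagonalize $\varepsilon$. Let $C$ be a Casimir with $g(dC,dC)=1$, and put
$\xi=dC^\sharp$. Replace $u^0$ by $u^0-C^2/2$. Replace each $u^n$, $n\ge1$, by the
first integral of $\xi$ that equals $u^n$ on a slice $C=\mathrm{const}$. This change
is triangular, because $\xi u^n$ involves no $u^j$ with $j>n$.

Now $g(dC,du^n)=0$, and the three equations (\ref{J}) give in turn
\[
L_ndC=0,\qquad\omega^{kn}(\xi)=0,\qquad\iota_\xi d\omega^{kn}=0 .
\]
So $g^{kn}$ and $\omega^{kn}$ do not involve $C$, and $C$ splits off. The remaining
bracket can be read off on the slice. It is regular, its Casimir fields are
triangular, and its momentum is normalized as before. Repeating this removes all
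Casimirs of nonzero length.

Suppose that one null Casimir $C$ is left. The fields $\xi=dC^\sharp$ and
$\mathsf e=(du^0)^\sharp$ are triangular and satisfy $[\mathsf e,\xi]=-\xi$. On the
plane $(C,u^0)$ they equal $C\partial_0$ and $C\partial_C+2u^0\partial_0$, so they
are independent where $C\ne0$. Take their common first integrals as the new $u^n$,
$n\ge1$. Put $A^0=C$, $A^1=u^0$ and $A^{n+1}=Cu^n$.

For $i\ge2$ we have $\xi A^i=0$ and $\mathsf eA^i=A^i$. By the first equation of
(\ref{J}), $L_{dA^i}$ kills $dA^0$ and $dA^1$. By the other two, $\xi$ and
$\mathsf e$ annihilate the forms $\bar\omega^{kn}=\nabla_{dA^{k+1}}dA^{n+1}$ and
their differentials. Hence these forms, and the functions
$\bar g^{kn}=g(dA^{k+1},dA^{n+1})$, involve only $u^1,\dots,u^{k+n}$. So the bracket
has the form of a cone.

On forms in $u^1,u^2,\dots$ we have $g=C^{-2}\bar g$ and
$L_{dA^{n+1}}=C^{-1}\bar L_n$. Therefore the equations (\ref{J}) for the cone are
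equivalent to those for $(\bar g,\bar\omega)$, and regularity is inherited. Both
metrics are nondegenerate, so this also proves the converse.
\end{proof}

For $M=1$ one of the two cases always occurs, and Theorem \ref{list} completes the
list.

\begin{corollary}
A regular normalized $1$-bracket with $\{A^0,A^0\}\ne0$ is equivalent to the sum of
$\delta'(x-x')$ and either (a) or (\ref{dorf}) with $m=0$. If $\{A^0,A^0\}=0$, it is
equivalent to the cone over (b), (c) or (\ref{dorf}) with $m=1$.
\end{corollary}

\textbf{Example}: The Kupershmidt--Manin bracket is the cone over (b), in agreement
with \cite{PCMT}. After adding the central term $\{A^0,A^0\}=\delta'(x-x')$ it splits
off (a).

\section{The Miura type transformations}

It is conjectured in \cite{P1} that Miura type transformations can raise the index
$M$ without bound. Within the class of regular brackets the genus is an
obstruction.

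\begin{corollary}
A bracket (\ref{KN}) of positive genus cannot be obtained from a regular
$0$-bracket in $v^0,v^1,\dots$ by a substitution $u^k=u^k(v^0,\dots,v^k)$, $k\ge m$,
with $\partial u^k/\partial v^k\ne0$.
\end{corollary}

\begin{proof}
The $du^k$ span a subspace of finite codimension in the forms of the $0$-bracket.
On this subspace $L_{du_f}$ is multiplication by $f'$. So every polynomial relation
among the $f'$ gives an operator of finite rank. By Lemma \ref{curve} such an
operator is zero in the ring $F[z]$ of the $0$-bracket.

Thus $f'\mapsto\sigma(du_f)$ is a homomorphism $R\to F[z]$, and its image is not
contained in $F$. At a generic $v$ it gives a nonconstant map from the line to
$\Gamma$. Hence $\Gamma$ is rational.
\end{proof}

\section{Conclusion and outlook}

The classification proposed in \cite{P1} has been carried out for all regular
brackets with $M=1,0,-1$. It has also been carried out for $M\le-2$ away from
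resonance, and for $M\ge2$ when $\varepsilon$ has corank at most one. All the
nonlinear normal forms with $M\le0$ have exponent $\nu=0$ or $\nu=-1$.

Some cases are not covered. For resonant brackets Theorem \ref{str} holds, but the
derivations $\partial_j$ may raise degrees, and we give no normal forms. We have not
treated non-regular brackets, $M\ge2$ with a more degenerate $\varepsilon$, or
nonlocal brackets. A natural next problem is to find which of the brackets
(\ref{KN}) of positive genus admit integrable Hamiltonians.

\end{document}
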